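\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\POm}{\mathrm{P\Omega}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Pmc}{\mathcal{P}}
\newcommand{\e}{\epsilon}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\case}[1]{\smallskip\noindent\textbf{(#1)}}
\renewcommand{\leq}{\leqslant}
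\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Symmetric designs with $\lambda$ prime]{Symmetric designs with $\lambda$ prime and groups of Lie type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alavi, Bayat and Daneshkhah determined the symmetric $(v,k,\lambda)$ designs with $\lambda$ prime that have a flag-transitive, point-primitive, almost simple automorphism group of Lie type. These are the point-hyperplane designs of certain projective spaces and four designs with parameters $(7,4,2)$, $(11,5,2)$, $(11,6,3)$ and $(45,12,3)$. We give a short proof of their theorem that needs no computer. For odd $\lambda$, it covers the classical and the exceptional groups together and uses no earlier classification of flag-transitive designs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{symmetric $(v,k,\lambda)$ design} $\Dmc$ has a set $\Pmc$ of $v$ points and a set of $v$ blocks, each block consisting of $k$ points, such that any two points lie in exactly $\lambda$ blocks. Dually, each point lies in $k$ blocks and any two blocks share $\lambda$ points. We call $\Dmc$ \emph{nontrivial} when $2<k<v-1$. A group $G$ of automorphisms of $\Dmc$ is \emph{flag-transitive} if it has a single orbit on the incident point-block pairs (the \emph{flags}), and \emph{point-primitive} if it is primitive on $\Pmc$. It is \emph{almost simple} with socle $X$ if $X\leq G\leq\Aut(X)$ for a nonabelian simple group $X$.

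The purpose of this paper is to give a simpler proof of the following theorem of Alavi, Bayat and Daneshkhah \cite[Theorem~1.1]{ABD}. It is one of the main parts of the classification of flag-transitive, point-primitive symmetric designs with $\lambda$ prime, for which see \cite{ABDM}.

\begin{theorem}\label{thm:main}
Suppose that $G$ is a flag-transitive, point-primitive group of automorphisms of a nontrivial symmetric $(v,k,\lambda)$ design $\Dmc$, where $\lambda$ is prime. If $G$ is almost simple and its socle $X$ is of Lie type, then one of the following holds:
\begin{enumerate}[\rm (a)]
\item $X=\PSL_n(q)$, $\Dmc$ is the point-hyperplane design of $\PG_{n-1}(q)$, and $\lambda=(q^{n-2}-1)/(q-1)$;
\item $\Dmc$, $G$ and the stabiliser $G_\alpha$ of a point appear in {\rm Table~\ref{tbl:main}}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\caption{The designs in Theorem~\ref{thm:main}(b)}\label{tbl:main}
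\begin{tabular}{llllllll}
\hline
Line & $v$ & $k$ & $\lambda$ & $X$ & $G$ & $G_\alpha$ & Design\\
\hline
1 & 7 & 4 & 2 & $\PSL_2(7)$ & $X$ & $\Sym_4$ & Example~\ref{ex:small}\\
2 & 11 & 5 & 2 & $\PSL_2(11)$ & $X$ & $\Alt_5$ & Example~\ref{ex:small}\\
3 & 11 & 6 & 3 & $\PSL_2(11)$ & $X$ & $\Alt_5$ & Example~\ref{ex:small}\\
4 & 45 & 12 & 3 & $\PSU_4(2)$ & $X$ & $2{\cdot}(\Alt_4\times\Alt_4).2$ & Example~\ref{ex:45}\\
5 & 45 & 12 & 3 & $\PSU_4(2)$ & $X{:}2$ & $2{\cdot}(\Alt_4\times\Alt_4).2{:}2$ & Example~\ref{ex:45}\\
\hline
\end{tabular}
\end{table}

The proof in \cite{ABD} is the only one we know of. It quotes separate classifications for $\lambda=2$, for $\lambda=3$, for $\gcd(k,\lambda)=1$, for exceptional socles \cite{ABDexp}, for linear and unitary socles of dimension at most $4$, and for $2$-transitive and rank $3$ groups. It then works through the odd-degree actions of each classical family in turn, with the help of \textsf{GAP}. Of those classifications of designs, we keep only O'Reilly Regueiro's for $\lambda=2$, which we do not reprove. Like \cite{ABD}, we use the list of primitive groups of odd degree, due to Liebeck and Saxl \cite{LS} and to Kantor \cite{Kantor87}. Everything else that we quote is standard material on designs and on groups of Lie type.

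\subsection{Outline of the proof}
Let $\lambda$ be odd and $H=G_\alpha$. As observed in \cite{ABD}, $v$ is then odd. Our starting point is that a $2$-group fixing two points must fix one of the $\lambda$ blocks through them. If the $2$-group is normal in $H$, it therefore fixes \emph{every} block through $\alpha$. Lemma~\ref{lem:normal} turns this into a polarity, and so forces
\[
(v,k)=(\lambda^2(\lambda+2),\ \lambda(\lambda+1)).
\]
In odd characteristic, this disposes of most non-parabolic subgroups of odd index at once (Propositions~\ref{prop:star} and~\ref{prop:hasstar}). For parabolic subgroups, the unipotent radical plays the part of the $2$-group, and one argument in the Weyl group covers all types (Proposition~\ref{prop:parabolic}). A short list remains, which is settled by divisibility (Proposition~\ref{prop:rest}).

Several ingredients are old. Lemma~\ref{lem:basic} and its use with subdegrees are standard, see \cite{ABD,OR1,Saxl}, and Lemma~\ref{lem:arith} condenses a calculation that occurs repeatedly in \cite{ABD}. Central automorphisms of designs are classical, see \cite{Dembowski,Kantor69}, and involutions are the main tool in Kantor's work on projective planes \cite{Kantor87}. Lemma~\ref{lem:polarity} is the familiar eigenvalue argument of the friendship theorem, see \cite[Chapter~2]{CvL}.

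\subsection{Definitions and notation}\label{sec:defn}
Groups are named as in \cite{Atlas,KL}, with $\PSL_n^+=\PSL_n$ and $\PSL_n^-=\PSU_n$. A sign $\e$ also stands for $\pm1$. We write $x_{p'}$ for the largest divisor of $x$ prime to $p$, and $\gauss{n}{i}_x$ for a Gaussian binomial coefficient. The group $X$ is defined over the field of order $q=p^a$, with $p$ prime. We regard $\PSL_2(5)$, $\PSL_2(7)$, ${}^2G_2(3)'$ and $\PSp_4(3)$ as the groups $\PSL_2(4)$, $\PSL_3(2)$, $\PSL_2(8)$ and $\PSU_4(2)$ of characteristic $2$. We regard $\Sp_4(2)'$ and $G_2(2)'$ as $\PSL_2(9)$ and $\PSU_3(3)$. The Tits group ${}^2F_4(2)'$ is left aside until the end of Section~\ref{sec:proof}.

\section{Examples and Comments}\label{sec:examples}

\begin{example}
For $n\geq3$, the points and hyperplanes of $\PG_{n-1}(q)$ form a symmetric design with $\lambda=(q^{n-2}-1)/(q-1)$, on which $\PSL_n(q)$ is flag-transitive. Each point is the centre of a group of elations, and it is by this property that we shall recognise the design.
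\end{example}

\begin{example}\label{ex:small}
The symmetric designs with parameters $(7,4,2)$, $(11,5,2)$ and $(11,6,3)$ are unique. They are the complement of the Fano plane, the Paley design on $11$ points, and the complement of the latter. Their full automorphism groups are $\PSL_2(7)$, $\PSL_2(11)$ and $\PSL_2(11)$. None of these groups has a proper insoluble subgroup that is transitive on the points.
\end{example}

\begin{example}\label{ex:45}
Take the $45$ isotropic points of the unitary geometry of $\PSU_4(2)$. To each point attach the block formed by the $12$ other isotropic points orthogonal to it. This gives a symmetric $(45,12,3)$ design, see \cite{Praeger}. The stabiliser of a point is a parabolic subgroup and is also the centraliser of an involution. So this design illustrates both of our main arguments.
\end{example}

\section{Preliminaries}\label{sec:pre}

In Lemmas~\ref{lem:basic}--\ref{lem:normal}, $\Dmc$ is a nontrivial symmetric design with $\lambda$ an odd prime, $G$ is a flag-transitive group of automorphisms, and $H=G_\alpha$. We put
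\[
\mu=\gcd(k,\lambda)\in\{1,\lambda\}\qquad\text{and}\qquad m=k/\mu .
\]
Nontriviality gives $k-\lambda\geq2$. Recall that an automorphism of $\Dmc$ fixes as many blocks as points, so every group of automorphisms has the same permutation character on blocks as on points \cite[Chapter~3]{Lander}. By a \emph{second point} we mean a point other than $\alpha$. A subgroup of $H$ whose normaliser is not contained in $H$ fixes a second point.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}[\rm (a)]
\item $v$ is odd, $k$ divides $|H|$, and $v<\mu m^2$. If $\mu=\lambda$, then $v-1=m(\lambda m-1)$.
\item $m$ divides the size of every $H$-invariant subset of $\Pmc\setminus\{\alpha\}$. In particular, $m$ divides $v-1$, and $m$ divides $|H:A|$ whenever $A\leq H$ fixes a second point.
\item If a prime $p$ divides $v$, then $v<p\,|H|_{p'}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
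The group $H$ is transitive on the $k$ blocks through $\alpha$. Part (a) follows from this and from $\lambda(v-1)=k(k-1)$, which gives $\lambda v<k^2$. If $\Delta\subseteq\Pmc\setminus\{\alpha\}$ is $H$-invariant and $B$ is a block through $\alpha$, then $\lambda|\Delta|=k|B\cap\Delta|$, and (b) follows. In (c), $m$ is prime to $p$. So either $\mu=p$ and $v<pm^2$, or $k$ divides $|H|_{p'}$ and $v<k^2$.
\end{proof}

\begin{lemma}\label{lem:arith}
Suppose that $m$ divides $d$, that $v>d^2$, and that $v-1=d(cd+e)$ for integers $c,d\geq1$ and $e$ with $|e|\geq2$. If $e<0$, then $\lambda>cd/|e|-1$. If $e>0$ and $d\nmid e+1$, then $\lambda>cd/(e+1)+1$.
\end{lemma}

\begin{proof}
Since $v>m^2$, we have $\mu=\lambda$. Write $d=um$. Then $\lambda m=u(cd+e)+1$, so $m$ divides $eu+1$, and
\[
\lambda\geq\frac{u(cd+e)+1}{|eu+1|}.
\]
If $e<0$, this quotient exceeds $(cd+e)/|e|$. If $e>0$, it increases strictly with $u$, and $u\neq1$ because $d\nmid e+1$.
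\end{proof}

A point is a \emph{centre} of an automorphism $g$ if $g$ fixes every block through it.

\begin{lemma}\label{lem:centre}
Let $g\neq1$ be an automorphism with centre $\alpha$. Then $g$ has no other centre, and every fixed block not containing $\alpha$ is fixed pointwise. Dually, a nontrivial automorphism fixes at most one block pointwise.
\end{lemma}

\begin{proof}
Let $\beta$ be a point moved by $g$. The $\lambda$ blocks through $\alpha$ and $\beta$ contain $\beta^g$, so they are all the blocks through $\beta$ and $\beta^g$. Hence a fixed block containing a moved point contains $\alpha$.

Now let $B$ be a block moved by $g$. Its fixed points lie in $B\cap B^g$, so it contains two moved points $\beta$ and $\beta'$. Suppose that $\gamma\neq\alpha$ is another centre. The blocks through $\beta$ and $\beta^g$ then contain both $\alpha$ and $\gamma$, so they are the $\lambda$ blocks through $\alpha$ and $\gamma$. The same holds for $\beta'$. These $\lambda$ blocks thus contain $\beta$ and $\beta'$, and so $B$ is one of them. But then $\alpha\in B$ and $B$ is fixed, a contradiction.
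\end{proof}

\begin{lemma}\label{lem:polarity}
If $\Dmc$ has a symmetric incidence matrix with zero diagonal, then $k=\lambda(\lambda+1)$ and $v=\lambda^2(\lambda+2)$.
\end{lemma}

\begin{proof}
The eigenvalues of the matrix are $k$, once, and $\pm\sqrt{k-\lambda}$. As the trace is zero, $\sqrt{k-\lambda}$ is an integer dividing $k$. It therefore divides $\lambda$, and it is not $1$. So $k-\lambda=\lambda^2$.
\end{proof}

The next lemma is the key to the proof.

\begin{lemma}\label{lem:normal}
Let $N\neq1$ be an abelian normal $2$-subgroup of $H$. Suppose that $|N|=2$ or that $N$ fixes a second point. Then $\alpha$ is a centre of every element of $N$, and $k=\lambda(\lambda+1)$ and $v=\lambda^2(\lambda+2)$.
\end{lemma}

\begin{proof}
Since $\lambda$ is odd, an involution fixes a block through any two points that it interchanges. Its fixed blocks thus cover at least $v-1>k$ points if it has only one fixed point, which is absurd as it then has only one fixed block. So in all cases $N$ fixes a point $\beta\neq\alpha$. It fixes one of the $\lambda$ blocks through $\alpha$ and $\beta$, and, being normal in $H$, it fixes all blocks through $\alpha$.

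Suppose that no nontrivial element of $N$ fixes a block missing $\alpha$. Then $N$ is semiregular on the $k-\lambda=\mu(m-\lambda/\mu)$ blocks that contain $\beta$ but not $\alpha$. As $\mu$ is odd, $|N|<m$. On the other hand, each nontrivial element of $N$ fixes exactly $k$ blocks, and so exactly $k$ points. Therefore
\[
\sum_{\gamma\neq\alpha}(|N_\gamma|-1)=(|N|-1)(k-1).
\]
The summand is constant on $H$-orbits, so $m$ divides the sum by Lemma~\ref{lem:basic}(b). Since $m$ divides $k$, it divides $|N|-1$, a contradiction.

Hence some $g\in N\setminus\{1\}$ fixes a block $B_\alpha$ missing $\alpha$. By Lemma~\ref{lem:centre} this block is unique, so the abelian group $N$ fixes it, and indeed fixes it pointwise. Thus $B_\alpha$ is the only block missing $\alpha$ that $N$ fixes, and $H$ is its stabiliser. We obtain a $G$-equivariant bijection $\gamma\mapsto B_\gamma$ from points to blocks, with $\gamma\notin B_\gamma$. If $\gamma\in B_\alpha$, then $N$ fixes $\gamma$ and hence fixes $B_\gamma\neq B_\alpha$, so that $\alpha\in B_\gamma$. Now Lemma~\ref{lem:polarity} applies.
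\end{proof}

We finally state the two classification results that we use. The first is the theorem of \cite{LS,Kantor87}, with its cases regrouped. For $\POm_8^+(q)$, $G_2(q)$, ${}^2G_2(q)$ and ${}^3D_4(q)$ we follow Kleidman \cite{Kl1,Kl2,Kl3}. The subgroup of ${}^2G_2(q)$ named in (c) is missing from the original lists, as Gill \cite[Section~12]{Gill} points out. See \cite{Maslova} for the classical groups of small dimension.

\begin{lemma}\label{lem:odd}
Let $G$ be an almost simple primitive group of odd degree $v$, with socle $X$ of Lie type and point-stabiliser $H$. Suppose that $H_0=H\cap X$ is not parabolic. Then $p$ is odd, $p$ divides $v$, and one of the following holds.
\begin{enumerate}[\rm (a)]
\item $H=N_G(X(q_0))$, where $q=q_0^t$ and $t$ is an odd prime.
\item $X$ is classical, and $H$ is the stabiliser of a decomposition $V=V_1\oplus\dots\oplus V_t$ of a natural module, where $\dim V\geq3$, and either $t=2$ or the $V_i$ are isometric. If $V$ carries a form, the $V_i$ are nondegenerate and pairwise orthogonal. Orthogonal modules of dimension $5$ and $6$ are allowed. The only smaller orthogonal case is $X=\POm_4^-(q)\cong\PSL_2(q^2)$, with summands of dimensions $1$ and $3$. If $X=\POm_8^+(q)$, then $G$ is semilinear on $V$.
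\item $H$ is the centraliser of an involution of $X$; or $X={}^2G_2(q)$ and $H_0=(2^2\times D_{(q+1)/2}).3$; or $H$ is the normaliser of one of the following subgroups of maximal rank: a torus of type $(q\pm1)^\ell$ in $G_2(q)$, $\POm_8^+(q)$, $E_7(q)$ or $E_8(q)$; $D_4(q)$ in $F_4(q)$; $(q-\e)^6$ or $(q-\e)^2D_4(q)$ in $E_6^\e(q)$; $A_1(q)^3D_4(q)$ or $A_1(q)^7$ in $E_7(q)$; $D_4(q)^2$ or $A_1(q)^8$ in $E_8(q)$.
\item $X=G_2(q)$ and $H_0=\SL_3^\e(q).2$; or $X={}^3D_4(q)$ and $H_0$ is $G_2(q)$ or $((q^2+\e q+1)\circ\SL_3^\e(q)).\gcd(3,q-\e).2$.
\item $q=p\equiv\pm3\pmod 8$, and $(X,H_0)$ is in the first two columns of {\rm Table~\ref{tbl:small}}.
\item $X=\PSL_2(p)$ and $H_0$ is $\Alt_4$, $\Sym_4$ or $\Alt_5$; or $X=\PSU_3(5)$ and $H_0=M_{10}$.
\end{enumerate}
\end{lemma}

\begin{table}[ht]
\centering\small
\caption{The pairs in Lemma~\ref{lem:odd}(e). Here $h$ is the $\{2,3,5,7\}$-part of $v-1$.}\label{tbl:small}
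\begin{tabular}{llllll}
\hline
$X$ & $H_0$ & $v$ for $p=3$ & $h$ & $v$ for $p=5$ & $h$\\
\hline
$\Omega_7(p)$ & $\Sp_6(2)$ & $3^5\cdot13$ & $2$ & $5^8\cdot13\cdot31$ & $6$\\
$\POm_8^+(p)$ & $\Omega_8^+(2)$ & $3^7\cdot13$ & $10$ & $5^{10}\cdot13^2\cdot31$ & $6$\\
$\POm_8^+(p)$ & $2^3.2^6.\PSL_3(2)$ & $3^{11}\cdot5^2\cdot13$ & $14$ & $3^4\cdot5^{12}\cdot13^2\cdot31$ & $2$\\
$G_2(p)$ & $2^3{\cdot}\PSL_3(2)$ & $3^5\cdot13$ & $2$ & $3^2\cdot5^6\cdot31$ & $2$\\
$G_2(p)$, $p\geq5$ & $G_2(2)$ & -- & -- & $5^6\cdot31$ & $6$\\
\hline
\end{tabular}
\end{table}

\begin{lemma}[\cite{OR1,OR2}]\label{lem:biplane}
If a nontrivial symmetric $(v,k,2)$ design has a flag-transitive, point-primitive, almost simple automorphism group with socle of Lie type, then $(v,k)$ is $(7,4)$ or $(11,5)$.
\end{lemma}

\section{Proof of the main result}\label{sec:proof}

In Propositions~\ref{prop:parabolic}--\ref{prop:rest}, $\Dmc$, $G$ and $X$ satisfy the hypotheses of Theorem~\ref{thm:main}, and $\lambda$ is odd. We write $H=G_\alpha$ and $H_0=H\cap X$. The group $X$ is transitive on points, and hence on blocks. As $H$ is maximal in $G$, it is the normaliser of each of its nontrivial normal subgroups.

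\begin{proposition}\label{prop:parabolic}
If $H_0$ is parabolic, then {\rm Theorem~\ref{thm:main}(a)} holds, or $X=\PSU_4(2)$ and $\Dmc$ is the design of {\rm Example~\ref{ex:45}}.
\end{proposition}

\begin{proof}
We use the Bruhat decomposition as in \cite[Chapter~2]{Carter}. Let $U$ be a Sylow $p$-subgroup of $H_0$, let $(W,S)$ be the Coxeter system of $X$, and let $P_I$, for $I\subseteq S$, be the parabolic subgroups containing $U$. For $w\in W$ put $q_w=|UwP_\emptyset/P_\emptyset|$. This is a power of $p$, and it is multiplicative along reduced expressions. Write $H_0=P_J$ and $Q=O_p(P_J)$. We have $G=XN_G(U)$, and $N_G(U)$ induces a group $\Gamma$ of permutations of $S$. Since $H$ is maximal, $S\setminus J$ is a single $\Gamma$-orbit.

A regular unipotent element of $U$ lies in no other Sylow $p$-subgroup \cite[Section~5.1]{Carter}. So it fixes just one point, and hence just one block $B_0$. As $v\equiv1\pmod p$, it follows that $B_0$ is the unique block fixed by $U$, and so $N_G(U)$ fixes it. Thus $X_{B_0}=P_K$, where $K$ is $\Gamma$-invariant and $|P_K|=|P_J|$. We identify points with the cosets $gP_J$ and blocks with the cosets $gP_K$.

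Choose $w\in W$ of least length such that the block $wP_K$ contains $\alpha$. Then $w$ is the shortest element of $W_JwW_K$, so the $Q$-orbit of $wP_K$ has length $q_w$. Since $Q$ is normal in $H$, all its orbits on the blocks through $\alpha$ have this length. If $w\neq1$, write $w=sw'$ with $s\in S\setminus J$ and $w'$ shorter than $w$. The $Q$-orbit $\Delta$ of the point $sP_J$ has length $q_s$. There are $\lambda q_s$ pairs $(\beta,B)$ with $\beta\in\Delta$ and $\alpha,\beta\in B$, and each $Q$-orbit on them has length divisible by $q_w=q_sq_{w'}$. Hence $q_{w'}$ divides $\lambda$. This leaves three cases.

\case{1} Let $w=1$. Then $Q$ fixes every block through $\alpha$, and dually $O_p(P_K)$ fixes $B_0$ pointwise. Both groups contain the centre $Z$ of the root subgroup of the highest root. By Lemma~\ref{lem:centre}, $N_X(Z)\leq P_J\cap P_K$. Moreover $P_J\neq P_K$, since otherwise $H$ fixes $B_0$ and $k=1$. So the parabolic subgroup $N_X(Z)$ is not maximal. This happens only for $X=\PSL_n(q)$ with $n\geq3$, when $N_X(Z)$ is the stabiliser of an incident point and hyperplane. Then $P_J$ and $P_K$ are the stabilisers of these two subspaces, and Theorem~\ref{thm:main}(a) holds.

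\case{2} Let $w=ss'$, with $s'\in S\setminus K$ and $q_{s'}=\lambda=p$. The group $P_{\{s\}}$ is transitive on $\Lambda=\Delta\cup\{\alpha\}$, and $|\Lambda|\geq4$. Let $\Sigma$ be the $U$-orbit of the block $s'P_K$, so that $|\Sigma|=\lambda$. The root subgroup of $s'$ fixes $sP_J$ and is transitive on $\Sigma$. Hence $U$ is transitive on $\Delta\times\Sigma$. As $(sP_J,s'P_K)$ is a flag, every block in $\Sigma$ contains $\Delta$. So a block containing two points of $\Lambda\setminus\{\alpha\}$ lies in $\Sigma$ and contains all of them. By transitivity, a block containing two points of $\Lambda\setminus\{\gamma\}$ contains all of them, for every $\gamma\in\Lambda$. Taking $\gamma\in\Delta$ shows that $s'P_K$ contains $\alpha$, against the choice of $w$.

\case{3} Let $w=s$. Then $s\notin K$, so $K\subseteq J$, and hence $K=J$. Call $gP_J$ and $g\tilde sP_J$ \emph{adjacent}, for $g\in X$ and $\tilde s\in S\setminus J$. The blocks are then the neighbourhoods in this graph, so any two vertices have $\lambda$ common neighbours. By Lemma~\ref{lem:polarity}, $k=\lambda(\lambda+1)$, $m=\lambda+1$ and $v=\lambda^2(\lambda+2)$.

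A point $gP_J$ is determined by its components $gP_{S\setminus\{\tilde s\}}$, for $\tilde s\in S\setminus J$, and adjacent points differ in exactly one component. If $\tilde s\neq s$, then $sP_J$ and $\tilde sP_J$ differ in two components, so they have at most two common neighbours. As $\lambda\geq3$, we conclude that $S\setminus J=\{s\}$. Thus $k=q_sr$, where $r=|P_J:P_I|$ and $I$ consists of the elements of $J$ that commute with $s$. Note that
\[
r\equiv1+\sum_{s'\in J\setminus I}q_{s'}\pmod{p^2}.
\]

Suppose first that the longest element of $W$ normalises $W_J$. The points opposite $\alpha$ then form an $H$-invariant set of size $|Q|$. So the even number $m=\lambda+1$ is a power of $p$, and $p=2$. It follows that $q_s=\lambda+1\geq4$ and $r=\lambda\equiv3\pmod4$. Hence $q_{s'}=2$ for some node $s'$ joined to $s$. So either $X={}^3D_4(2)$ and $(q_s,r)=(8,3)$, which contradicts $r=q_s-1$, or $q_s=4$ and the residue of type $\{s,s'\}$ is the generalised quadrangle of $\PSU_4(2)$. In the latter case $\lambda=3$ and $v=45$. The residue already has $45$ points, so $S=\{s,s'\}$ and we have Example~\ref{ex:45}.

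Otherwise $X$ is $\PSL_n(q)$, $\POm_{2n}^+(q)$ with $n$ odd, or $E_6(q)$. The graph, which is not complete, is a Grassmann graph, a half dual polar graph, or one of the graphs $E_{6,1}(q)$ and $E_{6,3}(q)$. In the first three, the number of common neighbours of two vertices at distance $2$ is respectively
\[
(q+1)^2,\qquad(q^2+1)(q^2+q+1),\qquad(q^3+1)(q^2+1)(q+1),
\]
see \cite[Sections~9.3, 9.4 and 10.7]{BCN}. None of these is prime. In the last, $k=q(q+1)\gauss52_q<q^{10}$ and $v>q^{25}$, contrary to $v<k^2$.
\end{proof}

From now on $H_0$ is not parabolic, so $p$ is odd and Lemma~\ref{lem:odd} applies. Consider the following condition.
\begin{itemize}
\item[$(*)$] $H$ has an elementary abelian normal $2$-subgroup $N\leq X$ such that either $|N|=2$, or $N$ normalises a subgroup $L\cong\SL_2(q)$ or $\PSL_2(q)$ of $X$ and induces on it a subgroup of order $2$ of $\PGL_2(q)$.
\end{itemize}

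\begin{proposition}\label{prop:star}
Condition $(*)$ does not hold.
\end{proposition}

\begin{proof}
Assume that it holds. We first show that $|N|=2$. Let $L$ be as in $(*)$, put $N_0=C_N(L)$, and take $z\in N\setminus N_0$. Every involution of $\PGL_2(q)$ commutes with one of its other $\PSL_2(q)$-conjugates. So we may choose $g\in L$ such that $z$ and $z^g$ induce distinct commuting automorphisms of $L$. Then $[z,z^g]\in Z(L)$. Also $z^g\notin N$, so $g\notin H$.

The group $Z(L)$ centralises $N$, so it lies in $H$. Hence $N_0Z(L)$ acts trivially on the orbit $\alpha^L$, and $z$ and $z^g$ commute on this orbit. If $N$ fixed no second point, then $\alpha$ would be the only fixed point of $z$ in $\alpha^L$. So $z^g$, and with it $N^g$, would fix $\alpha$, and $N$ would fix $\alpha^{g^{-1}}\neq\alpha$. Therefore $N$ fixes a second point. By Lemmas~\ref{lem:normal} and~\ref{lem:centre}, $\alpha$ is the unique centre of each nontrivial element of $N$, so the centraliser of such an element lies in $H$. As $L\not\leq H$, we get $N_0=1$.

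Thus $N=\langle z\rangle$ and $H_0=C_X(z)$, and Lemma~\ref{lem:normal} gives $v=\lambda^2(\lambda+2)$. On the other hand,
\[
v=q^ev',\qquad\text{where }p\nmid v'\text{ and }v'\leq(q+1)^e.
\]
For $X={}^2G_2(q)$ this holds with $e=2$, as $v=q^2(q^2-q+1)$. For the other groups, $2e$ is the dimension of the class of $z$ in the algebraic group. Indeed, the connected centraliser of $z$ is reductive of maximal rank. So the index of the corresponding finite group is $q^e$ times a product of cyclotomic polynomials in $q$ of total degree $e$, and $v$ divides this index with quotient prime to $p$; see \cite[Theorem~4.2.2 and Table~4.5.1]{GLS}.

If $\lambda\neq p$, then $q^e$ divides $\lambda+2$ and $\lambda^2$ divides $v'$. So $(q^e-2)^2\leq(q+1)^e$, which forces $(q,e)=(3,1)$. But $e=1$ only for $X=\PSL_2(q)$, and $\PSL_2(3)$ is not simple.

If $\lambda=p$, then $q^e=p^2$ and $v'=p+2$. As $e\leq2$, the group $X$ is $\PSL_2(p^2)$, $\PSp_4(p)$ or $\PSL_3^\pm(p)$, and $v'$ is $(p^2\pm1)/2$ or $p^2\pm p+1$. The only solution is $p=3$, with $X=\PSL_2(9)$ or $\PSp_4(3)$. In the first case $H$ is a $2$-group, whereas $k=12$. The second group was assigned to characteristic $2$ in Section~\ref{sec:defn}.
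\end{proof}

\begin{proposition}\label{prop:hasstar}
Case {\rm(c)} of {\rm Lemma~\ref{lem:odd}} does not occur. In case {\rm(b)}, $V$ is orthogonal, and either $t=2$ and both summands have odd dimension, or all summands have dimension $1$.
\end{proposition}

\begin{proof}
We verify $(*)$ in all the other situations.

\case{1} Consider case (c). For the centraliser of an involution there is nothing to prove. For ${}^2G_2(q)$, take $N=2^2$, and take $L$ from the centraliser $2\times\PSL_2(q)$ of an involution of $N$. In the remaining cases $H$ normalises a connected reductive subgroup $M$ of maximal rank in the adjoint algebraic group, and $Z(M)\cap X$ has even order \cite[Tables~5.1 and~5.2]{LSS}. Let $N$ be generated by the involutions of $Z(M)\cap X$. In each case $M$ has a maximal torus on whose characters the Frobenius map acts as $q$ or as $-q$. This torus contains $N$, so some root $\gamma$ is nontrivial on $N$. The pair $\{\gamma,-\gamma\}$ is stable under the Frobenius map, and its root subgroups give the required $L$.

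\case{2} Consider case (b) with $t\geq3$, and assume that $\dim V_i\geq2$ if $V$ is orthogonal. Let $N$ consist of the elements of $X$ represented by maps that act as $\pm1$ on each $V_i$. The map that is $-1$ on $V_1\oplus V_3$ and $1$ on the other summands has trivial determinant and spinor norm. So some element of $N$ has opposite signs on $V_1$ and $V_2$. If $V$ is linear or unitary, let $L$ be the special linear or unitary group of $\langle e_1,e_2\rangle$, where $e_i\in V_i$ is nonzero, and nonsingular in the unitary case. If $V$ is symplectic, let $L$ be the $\SL_2(q)$ acting on $\langle e_1,e_2\rangle$ and dually on $\langle f_1,f_2\rangle$, where $e_i,f_i$ is a hyperbolic pair in $V_i$. If $V$ is orthogonal, let $L=\Omega_3(q)$ act on the sum of a nondegenerate $2$-space in $V_1$ and a nondegenerate $1$-space in $V_2$. In each case $(*)$ holds.

\case{3} Consider case (b) with $t=2$. The projective involution $z$ that is $-1$ on $V_1$ and $1$ on $V_2$ is centralised by $H$, so it suffices to show that $z\in X$. This is clear if $V$ is symplectic, and also if $V$ is linear or unitary and some summand has even dimension.

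Let $X=\PSL_n^\e(q)$, with $i=\dim V_1$ and $n-i$ both odd. The number of ordered decompositions is $q^{i(n-i)}\bigl|\gauss ni_{\e q}\bigr|$, and its $2$-part is at least that of $q+\e$. As $v$ is odd, it follows that $i=n/2$ and $4$ divides $q-\e$. Then $z$ is represented by scalars $\xi$ on $V_1$ and $\xi^{-1}$ on $V_2$, with $\xi$ of order $4$, and so $z\in X$.

Let $V$ be orthogonal, with $V_1$ of dimension $2i$ and sign $\e_1$. Then $-1\in\Omega(V_1)$ if and only if $q^i\equiv\e_1\pmod4$ \cite[Section~2.5]{KL}. Suppose that $z\notin X$, so that $4$ divides $q^i+\e_1$. If $V_2$ has odd dimension, then $v$ is a multiple of $(q^i+\e_1)/2$, and so is even. If $V_2$ has dimension $2j$ and sign $\e_2$, then $4$ divides $q^j+\e_2$ as well, and $q^{i+j}+\e_1\e_2\equiv2\pmod 4$. Up to a power of $q$, the number of subspaces isometric to $V_1$ is
\[
\gauss{i+j}{i}_{q^2}\frac{(q^i+\e_1)(q^j+\e_2)}{2(q^{i+j}+\e_1\e_2)}.
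\]
This is divisible by $4$, and again $v$ is even. Hence $z\in X$.
\end{proof}

\begin{proposition}\label{prop:rest}
If $H_0$ is not parabolic, then $\Dmc$ and $G$ are as in line $3$ of {\rm Table~\ref{tbl:main}}.
\end{proposition}

\begin{proof}
We go through the cases of Lemma~\ref{lem:odd} left by Proposition~\ref{prop:hasstar}, using Lemma~\ref{lem:basic} throughout. In particular, $m$ is prime to $p$, the number $\mu$ is $1$ or a prime divisor of $|H|$, and $\mu m^2\leq v$ is a contradiction.

\case{1} Let $H=N_G(X(q_0))$, where $q=q_0^t$. Suppose first that $X=\PSL_2(q)$. The cyclic subgroups of order $(q_0\pm1)/2$ of $H_0$ lie in cyclic subgroups of order $(q\pm1)/2$ of $X$, so each of them fixes a second point. Hence $m$ divides both $2a(q_0-1)$ and $2a(q_0+1)$, and $m\leq4a$. As $a$ and $\mu$ are at most $q^{1/3}$, we have $\mu m^2\leq16q<q^2<v$.

For the other groups, write the order of the inner-diagonal group as $q^\nu f(q)$, with $f(q)$ prime to $p$, so that $\nu\geq3$. The order formulae give $f(q)\geq f(q_0)^3$. Write $|\Out(X)|=\delta\gamma a$, where $\delta\leq\nu$ is the order of the group of outer diagonal automorphisms, and $\gamma\leq6$, with $\gamma\leq 2$ if $\nu=3$. Then $|H_0|$ divides $q_0^\nu f(q_0)$ and $|H|$ divides $\gamma aq_0^\nu f(q_0)$. By Lemma~\ref{lem:basic}(c),
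\[
q_0^{\nu(t-1)}f(q_0)^2/\delta\leq v<p\gamma^2a^2f(q_0)^2 .
\]
Now $t^2\leq3^{t-1}$ and $p(a/t)^2\leq q_0^2/3$, so $pa^2\leq q_0^t$. Hence $3^{2\nu-3}\leq q_0^{\nu(t-1)-t}<\delta\gamma^2$, which is false.

\case{2} Let $V=V_1\perp V_2$ be orthogonal of sign $\e$, with summands of dimensions $2i+1\leq2j+1$. Then $\mu\leq q^j$, and
\[
v=q^{2ij+i+j}\gauss{i+j}{i}_{q^2}\frac{q^{i+j+1}-\e}{2},
\]
unless the summands are isometric, in which case $v$ is half of this and $4$ divides $q^{i+j+1}-\e$. If $i=j$, the Gaussian coefficient is even, and so is $v$. Thus $i<j$.

Suppose that $i\geq1$. For nonzero singular vectors $u_1\in V_1$ and $u_2\in V_2$, the subspace $\{y+(y,u_1)u_2:y\in V_1\}$ is isometric to $V_1$. These subspaces form an $H$-invariant set of $(q^{2i}-1)(q^{2j}-1)/(q-1)$ points. Since $4ij\geq2i+3j$, we get $\mu m^2<q^{4i+5j}\leq q^{4ij+2i+2j}\leq v$.

So $i=0$, and $v=x(qx-\e)/2$ with $x=q^j$. The number of points contained in $V_2$ is $x(x+\delta)/2$ for some $\delta=\pm1$, and so $2m$ divides $x+\delta$. Reducing $2(v-1)$ modulo $x+\delta$, we see that $2m$ divides $q+\e\delta-2$. If this number is nonzero, then $\mu m^2\leq x(q-1)^2/4<v$. Hence $q=3$ and $\delta=-\e$. Now $m$ divides $d=(x-\e)/2$, and $v-1=d(6d+5\e)$. If $x=3$, then $\e=-1$, $v=15$ and $m=2$, which gives $\lambda=4$. If $x\geq9$, then Lemma~\ref{lem:arith} gives $\mu=\lambda>(x+1)/2$, and no such prime divides $|H|$.

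\case{3} Let $V$ be orthogonal of dimension $n\geq5$, and let $H$ stabilise the frame $\{\langle e_1\rangle,\dots,\langle e_n\rangle\}$. We may take the $e_i$ orthonormal. The eight $1$-spaces $\langle e_1\pm e_2\pm e_3\pm e_4\rangle$ form two frames of $\langle e_1,\dots,e_4\rangle$. An isometry of order $3$, namely multiplication by the quaternion $(-1+\mathbf i+\mathbf j+\mathbf k)/2$, permutes these two and the standard frame cyclically. Using all $4$-subsets of the basis, we obtain an $H$-invariant set of $2\binom n4$ points. Therefore
\[
\frac{q^{n(n-1)/2}}{3\cdot2^{n-1}\,n!}<v<\mu m^2\leq4\binom n4^2\max\{n,a\}.
\]
This fails for $(n,q)=(5,5)$ and $(8,3)$, and the left side grows faster than the right in both $n$ and $q$. So $q=3$, and $n$ is $6$ or $7$ because $\Omega_5(3)\cong\PSU_4(2)$. Then $v$ is $567$ or $28431$, and $m$ divides $\gcd(v-1,2\binom n4)$, which is $2$ or $10$ respectively. As $\mu\leq7$, we have $\mu m^2<v$.

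\case{4} Let $X=G_2(q)$ and $H_0=\SL_3^\e(q).2$. Then $v=q^3(q^3+\e)/2$, so $q\equiv\e\pmod4$. If $p=3$, graph automorphisms interchange the two classes of such subgroups. So $G$ is semilinear on the $7$-dimensional orthogonal module, and we may identify the points with the nonsingular $1$-spaces whose orthogonal complement has sign $\e$. Exactly $q^2(q^3-\e)/2$ points are orthogonal to $\alpha$. Hence $m$ divides $d=(q^3-\e)/2$, and $v-1=d(2d+3\e)$. By Lemma~\ref{lem:arith}, $\mu=\lambda$ exceeds $(q^3+3)/4$ if $\e=1$, and exceeds $(q^3-2)/3$ if $\e=-1$. In both cases $\lambda>q^2+\e q+1$, and no such prime divides $|H|$.

\case{5} Let $X={}^3D_4(q)$. Then $|G:X|$ divides $3a$, and $\mu<q^3$. If $H_0=G_2(q)$, then $v=q^6(q^8+q^4+1)$ is divisible by $3$ and by $q^4+q^2+1$. So $m$ divides $a(q^2-1)^2$, and $\mu m^2<q^{14}<v$. In the other case, a long root subgroup $\SL_2(q)$ of $H_0$ fixes a second point, since it is centralised by a subgroup $\SL_2(q^3)$ of $X$. So $m\leq6a(q^2+q+1)(q^3+1)<q^7$, and
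\[
\mu m^2<q^{17}<\frac{q^9(q^3+\e)(q^8+q^4+1)}{2(q^2+\e q+1)}=v .
\]

\case{6} Let $(X,H_0)$ be as in Table~\ref{tbl:small}. The inequality $v<|H|^2$ gives $|X|<|\Out(X)|^2|H_0|^3$, which fails for $p\geq11$. So $p$ is $3$ or $5$. As $H$ is a $\{2,3,5,7\}$-group, $m$ divides the number $h$ in the table. Thus $\mu m^2\leq7\cdot14^2<3^5\cdot13\leq v$.

\case{7} Let $X=\PSU_3(5)$ and $H_0=M_{10}$. Then $v=175$, $m$ divides $6$ and $\mu\leq5$, so $v<\mu m^2$ forces $k=30$. The subgroups of index $175$ in $X$ form three classes, with three different permutation characters \cite{Atlas}. So the stabiliser in $X$ of a block is conjugate to $H_0$. The orbits of $H_0$ on the points, which are the edges of the Hoffman--Singleton graph, have lengths $1$, $12$, $72$ and $90$. No union of them has size $30$.

\case{8} Let $X=\PSL_2(p)$, where $p\geq11$, and let $H_0$ be $\Alt_4$, $\Sym_4$ or $\Alt_5$. Then $|H|$ divides $24$ or $H=\Alt_5$. Suppose that $(p,H)\neq(11,\Alt_5)$, so that $v\geq55$. Each subgroup of prime order of $H_0$ has a dihedral normaliser of order $p\pm1$ in $X$, and this is not contained in $H$. So each such subgroup fixes a second point. Hence $m$ divides $4$ if $|H|$ divides $24$, and $m=2$ if $H=\Alt_5$. In both cases $\mu m^2\leq48<v$. Therefore $G=\PSL_2(11)$ and $v=11$, and $k(k-1)=10\lambda$ gives $(k,\lambda)=(6,3)$.
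\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\lambda=2$, then Lemma~\ref{lem:biplane} and Example~\ref{ex:small} give lines $1$ and $2$ of Table~\ref{tbl:main}. Let $\lambda$ be odd, so that $v$ is odd. If $X={}^2F_4(2)'$, then $v$ is $1755$ or $2925$, and $H$ is a $\{2,3,5\}$-group \cite{Atlas}. Then $m$ divides $4$ and $\mu\leq5$, contrary to $v<\mu m^2$. For every other $X$, Proposition~\ref{prop:parabolic} gives part (a) or lines $4$ and $5$ when $H_0$ is parabolic, and Proposition~\ref{prop:rest} gives line $3$ when it is not.
\end{proof}

\end{document}
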